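\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\D}{\Delta}
\newcommand{\Dc}{\Delta^{\mathrm c}}
\newcommand{\G}{\Gamma}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Monotone constructions of pure $O$-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
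Constantinescu, Kahle, and Varbaro established Stanley's $h$-vector
conjecture for (a)~truncations, (b)~duals of rank $d$ matroids with at
most $d+2$ parallel classes, and (c)~matroids of type at most five.
We give short proofs of all three results, without generic initial
ideals or computer calculations.  Parts (b) and (c) come from a single
recursion along a cocircuit.  The order ideals obtained are shellable,
so Chari's stronger conjecture holds in each of the three cases.
\end{abstract}

\maketitle

\section*{Introduction}

The face numbers of a simplicial complex $\D$ of dimension $d-1$ are
recorded by its \emph{$h$-vector}, the sequence of coefficients of
\[
h_\D(q)=\sum_{F\in\D}q^{|F|}(1-q)^{d-|F|}.
\]
We identify sequences with their generating polynomials, and monomials
with their exponent vectors.  Thus an \emph{order ideal} is a finite
set $\G\subset\NN^m$ that is closed downward in the componentwise
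order.  Its \emph{$f$-vector} is $f_\G(q)=\sum_{u\in\G}q^{|u|}$, where
the \emph{degree} $|u|$ is the sum of the entries of~$u$.  The
$f$-vector is a \emph{pure $O$-sequence} if the maximal elements of
$\G$ all have the same degree.  We regard a matroid as the complex of
its independent sets.

\begin{conjecture*}[Stanley \cite{St77}]
For every matroid $\D$, the vector $h_\D$ is a pure $O$-sequence.
\end{conjecture*}

Chari \cite{Ch97} asked for more.  Call $\G$ \emph{shellable of
degree $s$} if it is a disjoint union of boxes
$[u_1,v_1],\dots,[u_t,v_t]$ such that, for each $j$, we have $|v_j|=s$
and the first $j$ boxes together form an order ideal.  We allow $t=0$.
The $f$-vector of a nonempty shellable order ideal is a
\emph{shellable $O$-sequence}.  It is pure, because every element lies
below some~$v_j$.  Chari's conjecture is that $h$-vectors of matroids
are shellable $O$-sequences.

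Stanley's conjecture has been verified for cographic
matroids~\cite{Me01}, cotransversal matroids~\cite{Oh13},
positroids~\cite{HLO}, and in small rank or
corank~\cite{DKK,HSZ,KS}.  See \cite{Oh26} for a recent account and a
uniform approach to several of these cases.  Our subject is the three
classes treated by Constantinescu, Kahle, and Varbaro
\cite[Theorems 1.8, 1.10, 2.18, and 3.3]{CKV}.  Following their
notation, $\Dc$ is the dual of a matroid $\D$ and $h^\D=h_{\Dc}$ is the
$h$-vector of the quotient by its cover ideal.

\begin{theorem*}
The following are shellable, and hence pure, $O$-sequences.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The vector $h_\D$, if $\D$ is the $(d-1)$-skeleton of a
  $d$-dimensional Cohen--Macaulay complex, for instance a truncation of
  a matroid.  In this case the Stanley--Reisner ring of $\D$ is level.
\item The vector $h^\D$, if $\D$ is a matroid of rank $d$ with at most
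  $d+2$ parallel classes.
\item The $h$-vector of a matroid, if its last nonzero entry is at most
  five.
\end{enumerate}
\end{theorem*}

This is the result of \cite{CKV}, except that there (b) and (c) are
proved with ``pure'' in place of ``shellable''.  Beyond basic matroid
theory~\cite{Ox11} and standard commutative algebra, we use two
classical facts, both only in~(a): matroids are Cohen--Macaulay over
every field, and the $h$-vector of a Cohen--Macaulay complex is the
$f$-vector of an order ideal \cite[Sections III.3 and II.3]{St96}.

\subsection*{Skeleta}
In \cite{CKV}, part (a) is deduced from a comparison of the Betti
numbers of an ideal with those of its generic initial ideal.  In
Section~\ref{sec:skeleta} we use instead that the $h$-vector of the
skeleton consists of partial sums of the original $h$-vector.  That
such sequences, the differentiable $O$-sequences, are pure is due to
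Boij, Migliore, Mir\'o-Roig, Nagel, and Zanello~\cite{BMMNZ}.  The
levelness of skeleta goes back to Hibi~\cite{Hi88}; see
also~\cite{Ya11}.  We prove both facts directly.  What we add here is
the observation that they settle~(a), together with the shelling.

\subsection*{Monotone families}
The proof of (b) in \cite{CKV} builds on order ideals of Constantinescu
and Varbaro~\cite{CV}.  It glues the order ideals of a deletion and a
link, subject to a compatibility condition, and it checks this
condition on explicit generators in several cases.  The purity
statement in (b) also follows from the later theorem of He, Lai, and Oh
on positroids~\cite{HLO}, which is proved by analyzing families of
non-crossing paths in Le-diagrams.  The only proof of (c) that we know
is the one in \cite{CKV}.  It combines (b) with a classification of the
matroids of minimal type, the Brown--Colbourn inequalities~\cite{BC92},
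and a computer search through a database of matroids.

We keep two ideas from \cite{CV,CKV}: the sizes of the parallel classes
are treated as parameters, and order ideals are stacked along one
variable.  The new step is to allow the sizes to be zero, and to
require the order ideal to grow with them.  The pieces to be stacked
are then members of one increasing family, so they are automatically
compatible.  In Section~\ref{sec:partite} we show that this recursion
can get stuck only at a simple matroid with a dependent hyperplane that
misses at least three elements.  Such a matroid has at least $d+3$
elements, which gives~(b).  Its dual has type at least six, which
gives~(c) in Section~\ref{sec:type}.

\section{Skeleta and truncations}\label{sec:skeleta}

Let $S=\kk[x_1,\dots,x_n]$, and let $\kk[\D]=S/I_\D$ be the
Stanley--Reisner ring of a complex on $\{1,\dots,n\}$.  It is
\emph{level} if it is Cohen--Macaulay and the last module in its
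minimal free resolution is generated in one degree.

\begin{theorem}\label{thm:skeleton}
Let $\Omega$ be a $d$-dimensional complex that is Cohen--Macaulay
over~$\kk$, and let $\D$ be its $(d-1)$-skeleton.  Then $h_\D$ is a
shellable $O$-sequence and $\kk[\D]$ is level.
\end{theorem}

\begin{proof}
By definition, $h_\Omega(q)\equiv(1-q)h_\D(q)$ modulo $q^{d+1}$.  Hence
$h_i(\D)=h_0(\Omega)+\dots+h_i(\Omega)$ for $0\le i\le d$.  Choose an
order ideal $\Lambda$ with $f_\Lambda=h_\Omega$.  Then
\[
\G=\{(u,j)\in\Lambda\times\NN : |u|+j\le d\}
\]
has $f$-vector $h_\D$.  It is the disjoint union of the boxes
$\{u\}\times[0,d-|u|]$, for $u\in\Lambda$ with $|u|\le d$, and their top
corners have degree~$d$.  Listing them by increasing $|u|$ gives a
shelling.

For levelness, put $c=n-d$.  The kernel $K$ of $\kk[\Omega]\to\kk[\D]$
is spanned by the monomials supported on the faces $F\in\Omega$ of
size $d+1$, so
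\[
K\cong\bigoplus_F\bigl(S/(x_i:i\notin F)\bigr)(-d-1).
\]
Each summand is resolved by a Koszul complex on $c-1$ variables.  For
$i\ge c$ we have $\Tor^S_i(\kk[\Omega],\kk)=0$, so
$\Tor^S_i(\kk[\D],\kk)$ embeds in $\Tor^S_{i-1}(K,\kk)$.  The latter
vanishes for $i>c$ and is concentrated in degree $n$ for $i=c$.  Since
$\kk[\D]$ has codimension $c$, it is level.
\end{proof}

The field is arbitrary here.  By Reisner's criterion, a complex that is
Cohen--Macaulay over some field is so over every field of
characteristic zero, and then the theorem applies over those fields as
well.

A \emph{truncation} of a matroid of rank $r$ is its $k$-skeleton for
some $k<r-1$.  The $(k+1)$-skeleton is again a matroid, hence
Cohen--Macaulay, and we may take it as~$\Omega$.  This completes the
proof of~(a).

\begin{theorem}\label{thm:truncation}
If $\D$ is a truncation of a matroid, then $h_\D$ is a shellable
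$O$-sequence.\qed
\end{theorem}

\section{Matroids with few parallel classes}\label{sec:partite}

From now on $\D$ is a matroid of rank $d$ on a set~$E$.  We write
$\D\setminus e$ for the deletion and $\D/e$ for the contraction, or
link.  A \emph{cocircuit} is the complement of a hyperplane, so every
spanning set meets every cocircuit.

We work with the reliability polynomial (compare \cite{BC92}).  Fix
$0<q<1$ and weights $a\in\NN^E$.  Form a random set $X\subseteq E$ by
omitting each $e$ independently with probability $q^{a_e}$, and let
$R_\D(a)$ be the probability that $X$ spans~$\D$.  This is a polynomial
in~$q$.  An element of weight zero is always omitted.  The spanning
sets are the complements of the faces of $\Dc$, which has rank $|E|-d$.
So for the all-ones vector $\one$ we get
\begin{equation}\label{eq:Rh}
R_\D(\one)=\sum_{X\text{ spanning}}(1-q)^{|X|}q^{|E|-|X|}
=(1-q)^d\,h^\D(q).
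\end{equation}
In particular, deleting a loop does not change $h^\D$, and we may
restrict our attention to loopless matroids.

\begin{definition}\label{def:family}
A \emph{monotone family} for $\D$ consists of order ideals
$\G(a)\subset\NN^d$, one for each $a\in\NN^E$, such that
\begin{enumerate}[label=(M\arabic*)]
\item $(1-q)^d f_{\G(a)}(q)=R_\D(a)$,
\item $\G(a)$ is shellable of degree $|a|-d$,
\item $\G(a)\subseteq\G(b)$ whenever $a\le b$.
\end{enumerate}
\end{definition}

By \eqref{eq:Rh}, if $\D$ has a monotone family then
$h^\D=f_{\G(\one)}$ is a shellable $O$-sequence.  The empty matroid has
one, consisting of the one-point set $\NN^0$.  The next two lemmas
produce new families from old ones.

\begin{lemma}\label{lem:parallel}
Let $e$ and $e'$ be parallel in $\D$.  If $\D\setminus e'$ has a
monotone family, then so does~$\D$.
\end{lemma}

\begin{proof}
Obtain $a'$ from $a$ by dropping the coordinate $e'$ and giving $e$ the
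weight $a_e+a_{e'}$.  For spanning it matters only whether at least one
of $e,e'$ is present, and both are omitted with probability
$q^{a_e+a_{e'}}$.  Hence $R_\D(a)=R_{\D\setminus e'}(a')$.  The map
$a\mapsto a'$ preserves the order and the degree.  So if $\G'$ is a
monotone family for $\D\setminus e'$, then $\G(a)=\G'(a')$ is one
for~$\D$.
\end{proof}

Call a cocircuit $C$ \emph{symmetric} if, for all $e,e'\in C$ and all
$Y\subseteq E\setminus\{e,e'\}$, the set $Y\cup e$ spans exactly when
$Y\cup e'$ does.

\begin{lemma}\label{lem:stack}
Let $C=\{e_1,\dots,e_k\}$ be a symmetric cocircuit of $\D$.  If
$\D/e_1$ has a monotone family, then so does~$\D$.
\end{lemma}

\begin{proof}
Let $\G'$ be a monotone family for $\D/e_1$, which has rank $d-1$.
Given $a\in\NN^E$, put $s_0=0$ and
\[
s_i=a_{e_1}+\dots+a_{e_i},\qquad
I_i(a)=\{x\in\NN: s_{i-1}\le x<s_i\}\qquad(1\le i\le k).
\]
Obtain $a^{(i)}$ from $a$ by dropping the coordinate $e_1$ and setting
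the weights of $e_2,\dots,e_i$ to zero.  Define
\[
\G(a)=\bigsqcup_{i=1}^k\; I_i(a)\times\G'(a^{(i)})
\;\subset\;\NN\times\NN^{d-1}.
\]

(M1) A spanning set meets $C$.  The probability that $e_i$ is the first
element of $C$ in the random set $X$ is
\[
q^{s_{i-1}}-q^{s_i}=(1-q)\sum_{x\in I_i(a)}q^x .
\]
In that event $X=Y\cup e_i$, where $Y$ is distributed as the random
subset of $E\setminus e_1$ with weights~$a^{(i)}$.  By symmetry, $X$
spans if and only if $Y\cup e_1$ does, that is, if and only if $Y$
spans $\D/e_1$.  Therefore
\[
R_\D(a)=(1-q)\sum_{i=1}^k\sum_{x\in I_i(a)}q^x\,R_{\D/e_1}(a^{(i)})
=(1-q)^d f_{\G(a)}(q).
\]

(M2) Since $a^{(1)}\ge\dots\ge a^{(k)}$, property (M3) of $\G'$ gives
$\G'(a^{(1)})\supseteq\dots\supseteq\G'(a^{(k)})$.  List the boxes
$I_i(a)\times B$, where $I_i(a)\ne\emptyset$ and $B$ runs through a
shelling of $\G'(a^{(i)})$, first by increasing $i$ and then in
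shelling order.  In any initial union of this list, the fibers over
$x=0,1,2,\dots$ form a decreasing sequence of order ideals.  So every
initial union, including $\G(a)$ itself, is an order ideal.  The top
corner of $I_i(a)\times B$ has degree
\[
(s_i-1)+\bigl(|a^{(i)}|-(d-1)\bigr)=|a|-d,
\]
because $|a^{(i)}|=|a|-s_i$.

(M3) Let $a\le b$ and $x\in I_i(a)$.  Then $x<b_{e_1}+\dots+b_{e_i}$,
so $x\in I_j(b)$ for some $j\le i$.  Now $a^{(i)}\le b^{(j)}$, and thus
$\G'(a^{(i)})\subseteq\G'(b^{(j)})$.
\end{proof}

\begin{example}
Let $\D$ be the rank three matroid on $\{1,\dots,5\}$ whose only
dependent triples are $125$ and $345$.  The cocircuit $\{3,4\}$ is
symmetric.  In $\D/3$ the elements $4$ and $5$ are parallel, and merging
them leaves the uniform matroid $U_{2,3}$, with symmetric cocircuit
$\{1,2\}$.  For positive weights, the maximal elements of $\G(a)$ are
obtained by subtracting $(1,1,1)$ from
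\begin{gather*}
(a_3,\ a_1,\ a_2+a_4+a_5),\qquad (a_3,\ a_1+a_2,\ a_4+a_5),\\
(a_3+a_4,\ a_1,\ a_2+a_5),\qquad (a_3+a_4,\ a_1+a_2,\ a_5).
\end{gather*}
For $a=\one$ this gives $h^\D=(1,3,4)$.  The same matroid appears in
\cite[Example~2.8]{CKV}, where the gluing needs $a_2\le a_4$.  Here one
formula serves for all weights.
\end{example}

A \emph{reduction} of a loopless matroid is either the deletion of an
element that is parallel to another one or, if the matroid is simple,
the contraction of an element.  In both cases the result is loopless.

\begin{proposition}\label{prop:stuck}
If a loopless matroid has no monotone family, then some (possibly
empty) sequence of reductions turns it into a simple matroid with a
dependent hyperplane that misses at least three elements.
\end{proposition}

\begin{proof}
Apply reductions for as long as it is possible to do so without
acquiring a monotone family, and let $\D$ be the result.  It is not
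empty, so its rank $d$ is positive.  By Lemma~\ref{lem:parallel} it is
simple, and then by Lemma~\ref{lem:stack} it has no symmetric
cocircuit.

A cocircuit with one element is trivially symmetric.  A cocircuit
$\{e,e'\}$ is symmetric too: for $Y$ in the complementary hyperplane,
each of $Y\cup e$ and $Y\cup e'$ spans exactly when $Y$ has rank $d-1$.
Thus every hyperplane of $\D$ misses at least three elements.

In a uniform matroid, whether a set spans depends only on its size, so
every cocircuit is symmetric.  Hence $\D$ is not uniform, and it has a
dependent set of size~$d$.  This set has rank less than $d$, so it lies
in a hyperplane.
\end{proof}

\begin{theorem}\label{thm:d2}
Let $\D$ be a matroid of rank $d$ with $p\le d+2$ parallel classes.
Then $h^\D$ is a shellable $O$-sequence.
\end{theorem}

\begin{proof}
We may assume that $\D$ is loopless.  Reductions do not increase $p-d$:
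deleting a parallel element changes neither number, and a contraction
lowers $d$ by one and $p$ by at least one.  A dependent hyperplane has
at least as many elements as the rank of the matroid.  So the simple
matroid described in Proposition~\ref{prop:stuck} has $p-d\ge3$, and it
cannot be reached from~$\D$.  Therefore $\D$ has a monotone family.
\end{proof}

\section{Type at most five}\label{sec:type}

The last nonzero entry of $h^\D$ is the Cohen--Macaulay type of
$\kk[\Dc]$.  We compute it through the unsigned M\"obius invariant
\[
\mu(\D)=\sum_{X\text{ spanning}}(-1)^{|X|-d}.
\]
Both lemmas of this section are classical, the second being a
consequence of an inequality of Greene~\cite{Gr75}.  We include their
short proofs.

\begin{lemma}\label{lem:mu}
Let $\D$ be loopless.  Then deleting or contracting an element does not
increase $\mu(\D)$, and $\mu(\D)$ is the last nonzero entry of $h^\D$.
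\end{lemma}

\begin{proof}
In any matroid, sorting the spanning sets by whether they contain $e$
gives
\[
\mu(\D)=\begin{cases}
0&\text{if $e$ is a loop,}\\
\mu(\D/e)=\mu(\D\setminus e)&\text{if $e$ is a coloop,}\\
\mu(\D/e)+\mu(\D\setminus e)&\text{otherwise.}
\end{cases}
\]
The empty matroid has $\mu=1$.  By induction $\mu$ is never negative,
and the first claim follows.  Deleting all the elements of a loopless
$\D$ shows that $\mu(\D)\ge1$.  The sum in \eqref{eq:Rh} has degree at
most $|E|$, and its coefficient of $q^{|E|}$ is $(-1)^d\mu(\D)$.  So
$\mu(\D)$ is the leading coefficient of $h^\D(q)$.
\end{proof}

\begin{lemma}\label{lem:greene}
If $\D$ is simple and $H$ is a dependent hyperplane, then
$\mu(\D)\ge2\,|E\setminus H|$.
\end{lemma}

\begin{proof}
Let $E\setminus H=\{e_1,\dots,e_k\}$ and
$\D_i=(\D/e_i)\setminus\{e_1,\dots,e_{i-1}\}$.  Since $\D$ is simple,
$\D_i$ is loopless.  Since $e_i$ is not in the span of $H$, the
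matroids $\D_i$ and $\D$ agree on $H$; in particular $\D_i$ has rank
$d-1$.  Sorting the spanning sets of $\D$ by the first $e_i$ that they
contain gives
\[
\mu(\D)=\mu(\D_1)+\dots+\mu(\D_k).
\]
Choose a circuit $Z\subseteq H$.  It has at least three elements, and
$\D|_Z$ is a restriction of each $\D_i$.  The spanning sets of $\D|_Z$
are its $|Z|$ bases and $Z$ itself.  By Lemma~\ref{lem:mu},
$\mu(\D_i)\ge\mu(\D|_Z)=|Z|-1\ge2$.
\end{proof}

\begin{theorem}\label{thm:type5}
Let $\D$ be a matroid such that the last nonzero entry of $h^\D$ is at
most five.  Then $h^\D$ is a shellable $O$-sequence.
\end{theorem}

\begin{proof}
We may assume that $\D$ is loopless.  By Lemma~\ref{lem:mu}, every
matroid obtained from $\D$ by reductions has $\mu\le5$.  By
Lemma~\ref{lem:greene}, the simple matroid described in
Proposition~\ref{prop:stuck} has $\mu\ge6$.  Therefore $\D$ has a
monotone family.
\end{proof}

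Every matroid is the dual of a matroid, so this proves~(c).

\begin{remark}
Lemmas~\ref{lem:parallel} and~\ref{lem:stack} show that having a
monotone family is preserved under parallel extensions, series
extensions, and the addition of coloops.  Loopless uniform matroids
have monotone families by Proposition~\ref{prop:stuck}, since their
reductions are uniform.  So $h^\D$ is a shellable $O$-sequence for
every $\D$ built from a loopless uniform matroid by these operations.

On the other hand, the cycle matroid of $K_4$ is simple and has no
symmetric cocircuit.  It has $p=d+3$ and $\mu=6$.  Thus the two lemmas
alone cannot improve the bound in Theorem~\ref{thm:d2} or in
Theorem~\ref{thm:type5}.
\end{remark}

\end{document}
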